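\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand\phi\varphi
\newcommand\ord{\mathrm{ord}}
\newcommand\PP{\mathcal P}
\newcommand\EE{\mathcal E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Distribution in residue classes of the set of totients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the distinct values of Euler's function fall into arithmetic progressions. We prove that the set of totients is equidistributed among the coprime residue classes modulo $q$ if and only if $\gcd(q,6)=1$, and that for such $q$ the totients up to $x$ are equidistributed uniformly for $q$ up to any fixed power of $\log x$. Results of this kind were previously available only when totients are counted with multiplicity. Modulo $3$ we find a permanent bias: for all large $x$, between $62\%$ and $67\%$ of the totients up to $x$ that are not multiples of $3$ lie in the class $1$. We also determine the order of magnitude of the number of totients in every residue class containing a multiple of $4$, which gives a sharp quantitative form of a theorem of Dence and Pomerance. For instance, the final decimal digits $2,4,6,8$ are asymptotically equally frequent among the totients up to $x$, each occurring for a proportion of order $(\log\log\log x/\log\log x)^{0.4705\ldots}$.
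\end{abstract}
\maketitle

\section{Introduction}
A \textsf{totient} is a value of Euler's function $\phi$. Let $V(x)$ be the number of totients up to $x$, let $V(x;q,a)$ count those congruent to $a$ mod $q$, and let $V^*(x;q)$ count those coprime to $q$. We call the set of totients \textsf{weakly equidistributed} modulo $q$ if $V^*(x;q)\to\infty$ and
\begin{equation}\label{eq:wud}
V(x;q,a)\sim \frac{V^*(x;q)}{\phi(q)}\qquad\text{as }x\to\infty
\end{equation}
whenever $\gcd(a,q)=1$. The problem we address is to decide for which $q$ this happens, and to find the size of $V(x;q,a)$.

When each totient is weighted by its number of preimages, the answer is classical. Narkiewicz \cite{Nar} shows that the sequence $\phi(1),\phi(2),\dots$ is weakly equidistributed modulo $q$ just when $\gcd(q,6)=1$, and Dence and Pomerance \cite{DP} work out its distribution modulo $12$. Growing prime moduli are treated by Lebowitz-Lockard, Pollack and Singha Roy \cite{LPS}. Pollack and Singha Roy \cite{PS} make Narkiewicz's theorem uniform for $q\le(\log x)^A$.

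However, these results do not transfer to the set of totients, because almost all integers are mapped into a negligible part of that set. For a typical $n\le x$, the number $\phi(n)$ has about $\frac12(\log\log x)^2$ prime factors, whereas a typical totient has only about $2.186\log\log x$ (see \cite[\S1.4]{Ford}). Even $V(x)$ is difficult to estimate. Erd\H os \cite{Erd} proved that $V(x)=x/(\log x)^{1+o(1)}$, Maier and Pomerance \cite{MP} sharpened this to
\begin{equation}\label{eq:MP}
V(x)=\frac x{\log x}\exp\big((0.8178\ldots+o(1))(\log\log\log x)^2\big),
\end{equation}
and Ford \cite{Ford} found the order of magnitude. A recent preprint \cite{OAI} gives an asymptotic formula for $V(x)$ and shows that $V(cx)\sim cV(x)$; we shall not use it.

For totients in progressions, the literature is mainly about existence. Dence and Pomerance \cite{DP} prove that a residue class containing a multiple of $4$ contains infinitely many totients. Ford, Konyagin and Pomerance \cite{FKP} characterize the remaining classes with this property, and Contiero and Lima \cite{CL} study totients of a given $2$-adic valuation. To our knowledge, there was no odd $q>1$ for which \eqref{eq:wud} had been proved or disproved, or for which the order of $V^*(x;q)$ was known.

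In this paper we decide \eqref{eq:wud} for every $q$, prove it throughout the Siegel--Walfisz range when it holds, and find the order of $V(x;q,a)$ for every class covered by the theorem of Dence and Pomerance.

The reason to expect \eqref{eq:wud} is that a product $(p_0-1)\cdots(p_J-1)$ of many independent shifted primes, each coprime to $q$, is nearly uniform on the units mod $q$. The one obstruction is that such shifted primes are all $1$ mod $3$ when $3\mid q$. The difficulty is that different products often coincide, and discarding the repetitions might favor some classes over others. Moreover, the totients coprime to $q$ form a vanishing proportion of all totients, so theorems about almost all totients say nothing about them. We show, with error terms that are small in each individual progression, that the totients coprime to $q$ are in near bijection with a family of products in which the $J+1$ largest primes vary freely over intervals.

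The normal primes, the linear inequalities and the simplex that we use come from \cite{MP} and \cite{Ford}. In particular, Lemma \ref{lem:normal} and Propositions \ref{prop:heavy} and \ref{prop:light} are versions for arithmetic progressions of estimates in \cite[\S\S2, 4, 5]{Ford}; we prove them in full. Drawing equidistribution from the largest few prime factors, by the Siegel--Walfisz theorem and character sums, is the technique of \cite{LPS}, \cite{PS} and \cite{SR}.

\section{The setting and the main results}
\begin{thm}\label{thm:equi}
Fix $A>0$. The relation \eqref{eq:wud} holds uniformly in moduli $q\le(\log x)^A$ with $\gcd(q,6)=1$ and in residues $a$ coprime to $q$.
\end{thm}

Even moduli must be excluded, since $1$ is the only odd totient. The next result shows that multiples of $3$ must be excluded too.

\begin{thm}\label{thm:bias}
Fix an odd multiple $q$ of $3$. Let $V^{(b)}(x)$ count the totients up to $x$ that are coprime to $q$ and congruent to $b$ mod $3$. Then $V(x;q,a)\sim 2V^{(a)}(x)/\phi(q)$ for each $a$ coprime to $q$, and
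\[
\frac12\le\liminf_{x\to\infty}\frac{V^{(2)}(x)}{V^{(1)}(x)}\le\limsup_{x\to\infty}\frac{V^{(2)}(x)}{V^{(1)}(x)}\le0.59 .
\]
\end{thm}

Thus the set of totients is weakly equidistributed modulo $q$ if and only if $\gcd(q,6)=1$.

To describe the size of $V(x;q,a)$, put
\[
c_j:=(j+1)\log(j+1)-j\log j-1=\int_j^{j+1}\log t\,dt\qquad(j\ge1).
\]
The $c_j$ increase and satisfy $c_j\le j$, $c_1>0.38$ and $c_1+c_2>1.29$. As in \cite{MP} and \cite{Ford}, let $\rho=0.54259\ldots$ be the root in $(0,1)$ of $\sum_{j\ge1}c_j\rho^j=1$. For odd $q$, define
\[
\alpha(q):=\prod_{\ell\mid q}\frac{\ell-2}{\ell-1},\qquad \kappa(q):=\frac{\log\alpha(q)}{\log\rho}.
\]

\begin{thm}\label{thm:order}
Fix positive integers $a,q$ such that the class $a$ mod $q$ contains a multiple of $4$, and let $d:=q/\gcd(a,q)$. The following hold for all large $x$.
\begin{enumerate}
\item[\textbf{(a)}] If $d$ is odd and $\nu:=\sum_{\ell\mid d}\ord_\ell(a)$, then
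\[
V(x;q,a)\asymp_q V(x)\left(\frac{\log\log\log x}{\log\log x}\right)^{\kappa(d)}(\log\log\log x)^{\nu}.
\]
\item[\textbf{(b)}] If $d$ is even, let $s:=\ord_2(a)\ge2$. Put $s^*:=s-1$ if $3\mid q$ and $a\equiv2\pmod3$, and $s^*:=s$ otherwise. Then
\[
V(x;q,a)\asymp_q \frac{x(\log\log x)^{s^*-1}}{\log x}.
\]
\end{enumerate}
\end{thm}

For example, $\kappa(3)=1.1337\ldots$ and $\kappa(5)=0.4705\ldots$. A class with no multiple of $4$ contains only totients of the form $\phi(p^k)$; such classes are the subject of \cite{FKP}.

\subsection*{Notation and conventions:}
The letters $p,r,\ell$ denote primes, $P(n)$ is the largest prime factor of $n$ (with $P(1):=1$), and $\Omega(n)$ counts prime factors with multiplicity. The $k$-fold iterated logarithm is $\log_k$, and
\[
B:=\log_2x .
\]
A \textsf{preimage} of $v$ is an $n$ with $\phi(n)=v$. Implied constants may depend on $A$, and are absolute when an estimate is applied with modulus $1$.

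The \textsf{level} of a prime is $\lambda(p):=\max\{0,\lfloor\log_2p\rfloor\}$. By Mertens' theorem, $\sum_{\lambda(p)=t}1/p=1+O(e^{-t})$. We write $\Omega_t(m)$ for the number of prime factors of $m$ of level at most $t$, with multiplicity. Given $n$, we list its prime factors with multiplicity as $p_0\ge p_1\ge\cdots$, and set
\[
u_i=u_i(n):=\lambda(p_i),\qquad n_i:=p_ip_{i+1}\cdots .
\]
We call the $n_i$ the \textsf{tails} of $n$. For $i\ge\Omega(n)$ we put $p_i=n_i=1$ and $u_i=0$.

\section{Technical preparation: The prime factors of shifted primes}\label{sec:prep}
In this section and the next, $y$ is large, $q\le(\log y)^A$, $\gcd(a,q)=1$, and
\[
u:=\log_2y,\qquad S:=\lceil2u^{1/10}\rceil,\qquad E:=u^{3/5}.
\]
Note that $SE\log u\ll u^{3/4}$. An integer is \textsf{in range} if it lies in $(y/2,y]$ and is congruent to $a$ mod $q$. A quantity is \textsf{negligible} if it is
\[
\ll\frac y{q\log y}\exp(-u^{1/10}).
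\]
A prime is \textsf{large} if its level exceeds $S$, and \textsf{small} otherwise. We have
\begin{equation}\label{eq:trivial}
\sum_{\substack{m\le y\\ \Omega(m)>u^2}}\frac1m\ll e^{-u^2/3},\qquad\sum_{r\text{ large}}\frac1{r^2}\ll e^{-u^2},
\end{equation}
the first because $\sum_{m\le y}(3/2)^{\Omega(m)}/m\ll e^{3u/2}$. Partial summation in \eqref{eq:MP} gives
\begin{equation}\label{eq:W}
\sum_{\substack{w\le y\\ w\text{ a totient}}}\frac1w\le\exp\big(O((\log u)^2)\big).
\end{equation}
We need the standard upper bound sieve for at most three linear forms; see \cite[Chapter 2]{HR}.

\begin{lem}\label{lem:sieve}
Let $j\in\{0,1,2\}$, let $m_1,\dots,m_j\le y$ be distinct positive integers, and let $2q^2\le z\le 2y$. In any class mod $q$, the number of primes $r\le z$ for which every $m_ir+1$ is prime is $\ll zu^{O(1)}/\big(q(\log z)^{j+1}\big)$.
\end{lem}

Call a prime $p\le y+1$ \textsf{normal} if
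\[
|\Omega_t(p-1)-\min\{t,\lambda(p)\}|\le E\quad\text{for all integers }t\ge0,
\]
and \textsf{abnormal} otherwise.

\begin{lem}\label{lem:normal}
Let $2\le z\le y+1$, and suppose that $q=1$ or $\log z\ge\sqrt{\log y}$. For $b$ coprime to $q$, the number of abnormal $p\le z$ with $p-1\equiv b\pmod q$ is
\[
\ll\frac z{q\log z}\exp(-u^{1/5}/5).
\]
In particular, the abnormal primes have reciprocal sum $\ll u\exp(-u^{1/5}/5)$.
\end{lem}

\begin{proof}
An abnormal prime has $\Omega(p-1)>E$ or $\lambda(p)>E$, so we may assume $z>2^E$. The primes $p\le\sqrt z+1$ may then be ignored, and by \eqref{eq:trivial} so may those with $\Omega(p-1)>u^2$. For the rest, write $p-1=mr$ with $r=P(p-1)\ge z^{1/(2u^2)}$. Since $\lambda(p)$ is within $1$ of $\lfloor\log_2z\rfloor$, there is an integer $t\le\log_2z$ with $|\Omega_t(m)-t|\ge E-2$.

Given $m$, Lemma \ref{lem:sieve} leaves $\ll zu^{O(1)}/(qm\log^2z)$ choices for $r$. With $\theta:=u^{-2/5}/2$, Mertens' theorem gives
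\[
\sum_{m\le z}\frac{e^{\pm\theta(\Omega_t(m)-t)}}m\ll(\log z)\exp\big((e^{\pm\theta}-1\mp\theta)t\big)\ll(\log z)e^{\theta^2u}.
\]
So for each $t$, the possible $m$ have reciprocal sum $\ll(\log z)e^{\theta^2u-\theta E}=(\log z)\exp(-u^{1/5}/4)$. Summing over $t$ proves the first claim. The second follows by partial summation.
\end{proof}

\begin{lem}\label{lem:abn}
Let $\mathcal W$ be a multiset of positive integers with reciprocal sum at most $\exp(u^{3/20})$. Let $w$ run over $\mathcal W$, and $p_0$ over primes with $\log p_0\ge(\log y)/u^4$. The number of pairs $(p_0,w)$ with $p_0$ abnormal and $(p_0-1)w$ in range is negligible. So is the number of triples $(p_0,p,w)$ with $p$ abnormal and $(p_0-1)(p-1)w$ in range.
\end{lem}

\begin{proof}
For pairs, count $p_0$ by Lemma \ref{lem:normal} and sum over $w$. For triples, count $p_0$ by Lemma \ref{lem:sieve} with $j=0$, sum over $p$ by Lemma \ref{lem:normal}, and sum over $w$.
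\end{proof}

Let $\PP$ be a nonempty set of at most $S+1$ large primes up to $y+1$, with levels $k_0\ge k_1\ge\cdots$. Its \textsf{margin} and its \textsf{profile} are
\[
\mu(\PP):=k_0-\sum_{j\ge1}c_jk_j,\qquad N(t):=\#\{p\in\PP:\lambda(p)\ge t\}.
\]
Its \textsf{weight} is the completely multiplicative function $h$ with $h(r)=\max\{1,N(\lambda(r))\}$ for large $r$ and $h(r)=1$ for small $r$. All three depend only on the list of levels, and there are $\exp(O(S\log u))$ such lists.

\begin{lem}\label{lem:profile}
With $0\log0:=0$, we have
\begin{equation}\label{eq:margin}
\sum_{t>S}\big(N(t)-N(t)\log N(t)\big)=\mu(\PP)+O(u^{3/4}).
\end{equation}
If every prime in $\PP$ is normal, then also
\begin{equation}\label{eq:weight}
\log h\Big(\prod_{p\in\PP}(p-1)\Big)=\sum_{t>S}N(t)\log N(t)+O(u^{3/4}).
\end{equation}
\end{lem}

\begin{proof}
For $N\ge1$ we have $N-N\log N=1-\sum_{1\le j<N}c_j$. Hence the sum in \eqref{eq:margin}, extended to all $t\ge1$, equals $\mu(\PP)$. The terms with $t\le S$ contribute $O(S^2\log S)$.

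Let $F(t)$ be the value of $\log h$ at primes of level $t$. It has total variation $O(\log S)$, so for normal $p$, partial summation gives $\log h(p-1)=\sum_{t\le\lambda(p)}F(t)+O(E\log S)$. Summing over $p\in\PP$ gives \eqref{eq:weight}.
\end{proof}

\section{Repeated values in a progression: Heavy and light preimages}
We call $n>1$ \textsf{heavy} if $p_0=p_1$, or if
\[
\sum_{1\le j\le u_0^{1/10}}c_ju_j>u_0+u_0^{4/5}.
\]
We call $n>1$ \textsf{light} if $\Omega(n)\le u_0^3$, if $u_1\le u_0-u_0^{4/5}$, and if for some integer $0\le k\le u_0^{1/10}$,
\[
u_{k+1}\le u_0^{1/10}\qquad\text{and}\qquad\sum_{1\le j\le k}c_ju_j\le u_0-u_0^{4/5}.
\]
Lightness depends only on the list of levels, and it persists if $u_0$ is increased. We show that heavy integers produce few totients, while a light integer usually has its largest prime determined by its totient.

\begin{prop}\label{prop:heavy}
The number of $v$ in range with a heavy preimage is negligible.
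\end{prop}

\begin{proof}
By \eqref{eq:trivial}, we may assume that $\Omega(v)\le u^2$, and that no preimage is divisible by the square of a large prime $r$ (this would force $r(r-1)\mid v$). Every preimage then has $p_0\ge P(v)\ge(y/2)^{1/u^2}$, so $u_0=u+O(\log u)$ and $p_0\ne p_1$. By \eqref{eq:W} and Lemma \ref{lem:abn}, we may also assume that all large prime factors of all preimages are normal.

Take a heavy preimage, and let $\PP$ consist of the large primes $p_j$ with $0\le j\le u_0^{1/10}$. Then $\mu(\PP)\le-u^{4/5}/2$. Fix the list of levels of $\PP$. As $h\ge1$, \eqref{eq:weight} gives
\[
h(v)\ge\exp\Big(\sum_{t>S}N(t)\log N(t)-O(u^{3/4})\Big).
\]
On the other hand, write $v=mP(v)$ and count $P(v)$ by Lemma \ref{lem:sieve}. The sum of $h(v)$ over our $v$ is then
\[
\ll\frac{yu^{O(1)}}{q\log y}\sum_{m\le y}\frac{h(m)}m\ll\frac y{q\log y}\exp\Big(\sum_{t>S}N(t)+O(S)\Big).
\]
By \eqref{eq:margin}, there are $\ll y(q\log y)^{-1}\exp(\mu(\PP)+O(u^{3/4}))$ such $v$. This is still negligible after summing over the lists of levels.
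\end{proof}

\begin{prop}\label{prop:light}
There is a set $\EE$ of light integers, independent of $A$, $q$ and $a$, with the following properties.
\begin{enumerate}
\item[\textbf{(a)}] If $n,n'\notin\EE$ are light and $\phi(n)=\phi(n')$, then $P(n)=P(n')$.
\item[\textbf{(b)}] If $y$ is a power of $2$, the number of $n\in\EE$ with $\phi(n)$ in range is negligible.
\end{enumerate}
\end{prop}

\begin{proof}
Put into $\EE$ all light $n$ with $\phi(n)$ at most a large fixed power of $2$. For each larger power $y$ of $2$, consider the light $n$ with $y/2<\phi(n)\le y$. From $y/2<n\le p_0^{u_0^3}$ and $p_0\le y+1$, we get $\log p_0\ge(\log y)/u^4$ and $u_0=u+O(\log u)$. Also $n\le y\log y$, and $n$ has at most $S+1$ large prime factors.

Call such an $n$ \textsf{regular} if
\begin{enumerate}
\item[(i)] $\Omega(p-1)\le u^2$ for all $p\mid n$;
\item[(ii)] neither $n$ nor $\phi(n)$ is divisible by the square of a large prime;
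\item[(iii)] every large prime factor of $n$ is normal.
\end{enumerate}
Put $n$ into $\EE$ if it is not regular, or if there is a regular $n'$ with $\phi(n')=\phi(n)$ and $P(n')\ne P(n)$. Then (a) holds.

\textit{Irregular integers.} If (ii) fails at $r$, then $n$ is divisible by $r^2$, or by a prime that is $1$ mod $r^2$, or by two primes that are $1$ mod $r$. So by \eqref{eq:trivial}, (i) or (ii) fails for $\ll y(\log y)^3e^{-u^2/3}$ integers $n$. For (iii), apply Lemma \ref{lem:abn} to the multiset of values $\phi(m)$, where $m$ has at most $S+1$ large prime factors, all distinct and at most $y+1$. Its reciprocal sum is $\ll e^S(2u)^{S+1}$. Hence the irregular $n$ with $\phi(n)$ in range are negligible in number.

\textit{Description of a coincidence.} Let $n,n'$ be regular, with $\phi(n)=\phi(n')=v$ in range and $P(n)\ne P(n')$. Write
\[
n=fs\prod_{p\in\PP}p,\qquad n'=fs'\prod_{p\in\PP'}p,
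\]
where $f$ is the product of the common large primes, $s$ and $s'$ have only small prime factors, and $\PP,\PP'$ are disjoint sets of large primes. The primes $P(n)$ and $P(n')$ have level $u+O(\log u)$, while by lightness the other prime factors of $n$ and of $n'$ have level at most $u-u^{4/5}/2$. So $P(n)\in\PP$ and $P(n')\in\PP'$. Deleting a prime other than the largest cannot decrease a margin, and therefore
\begin{equation}\label{eq:margins}
\mu(\PP),\ \mu(\PP')\ge u^{4/5}/2 .
\end{equation}
Fix the lists of levels of $\PP$ and $\PP'$, with profiles $N,N'$ and weights $h,h'$. We refer to the members of each set by their positions in decreasing order.

The products $\prod_{p\in\PP}(p-1)$ and $\prod_{p\in\PP'}(p-1)$ have the same large prime factors. By (ii), each of these divides exactly one factor of each product, and only once. Call $p\in\PP\cup\PP'$ \textsf{high} if $\lambda(p)>3E$. For high $p$, call $P(p-1)$ a \textsf{pivot}, and say that $p$ \textsf{owns} it. Normality at $t=\lambda(P(p-1))$ and at $t=\lambda(p)$ gives
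\begin{equation}\label{eq:pivot}
\lambda(P(p-1))\ge\lambda(p)-2E>S.
\end{equation}
Let $r_1>\dots>r_I$ be the distinct pivots. Each has one or two owners, and $1\le I\le2S+2$. Fix $I$, and for each $i$ fix the positions in $\PP$ and $\PP'$ of the two primes $p$ with $r_i\mid p-1$. There are $\exp(O(S\log S))$ ways to do this. It determines the owners, since a high prime owns the first pivot attached to it.

Let $M$ be the product of the remaining large prime factors of $\prod_{p\in\PP}(p-1)$. Let $b_p$ be the part of $p-1$ composed of small primes. Then
\[
v=\phi(f)\,D\,M\,r_1\cdots r_I,\qquad\text{where } D:=\phi(s)\prod_{p\in\PP}b_p .
\]
The integer $n$ is determined by the pivots together with the following data: $f$, $s$, $M$, the $b_p$ at all positions of $\PP$ and $\PP'$, and the allocation of each prime factor of $M$ to one position in $\PP$ and one in $\PP'$. A prime $r$ can only go to positions of level at least $\lambda(r)$, so there are at most $h(M)h'(M)$ allocations.

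\textit{Summing over the pivots.} Fix these data. If $p$ owns $r_i$, then $p=mr_i+1$, where $m$ is determined by the data and $r_{i+1},\dots,r_I$. If $r_i$ has two owners, their multipliers $m$ differ, because $\PP\cap\PP'=\emptyset$. Put
\[
\pi_i:=\prod_{p\text{ owns }r_i}e^{2E-\lambda(p)}.
\]
Given $r_2,\dots,r_I$, the prime $r_1$ lies in a prescribed class mod $q$ and is at most $z:=y/(\phi(f)DMr_2\cdots r_I)$. If any $r_1$ is possible, then $\log z\ge e^{u_0-2E}$ by \eqref{eq:pivot}. So Lemma \ref{lem:sieve} and \eqref{eq:pivot} leave $\ll ze^{2E}u^{O(1)}\pi_1/(q\log y)$ choices for $r_1$.

For $i=2,\dots,I$ in turn, Lemma \ref{lem:sieve} with modulus $1$, \eqref{eq:pivot} and partial summation give $\sum1/r_i\le u^{O(1)}\pi_i$, uniformly in $r_{i+1},\dots,r_I$. Now the primes that are not high have level at most $3E$, and $\sum_{p\in\PP}\lambda(p)\ge\sum_{t>S}N(t)$, with the same for $\PP'$. Hence the number of choices for all the pivots is
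\begin{equation}\label{eq:pivots}
\ll\frac y{q\log y}\cdot\frac1{\phi(f)DM}\exp\Big(-\sum_{t>S}\big(N(t)+N'(t)\big)+O(u^{3/4})\Big).
\end{equation}

\textit{Summing over the data.} By (i) and lightness, $\Omega(D)\le\Omega(v)\le u^6$. For $p\in\PP'$, the number $b_p$ divides $D$ and has at most $S+E$ prime factors. So, given $D$, these $b_p$ can be chosen in $\exp(O(SE\log u))$ ways. The sum of $1/(\phi(f)D)$ over $f$, $s$ and the $b_p$ with $p\in\PP$ is at most $\exp(O(S^2))$.

It remains to sum over $M$. We bound one factor $\sqrt{h(M)h'(M)}$ by \eqref{eq:weight}, and sum the other using an Euler product and $\sqrt{NN'}\le(N+N')/2$. This gives
\[
\sum_M\frac{h(M)h'(M)}M\le\exp\Big(\frac12\sum_{t>S}\big(N\log N+N'\log N'+N+N'\big)+O(u^{3/4})\Big),
\]
where $N=N(t)$ and $N'=N'(t)$. Combining these bounds with \eqref{eq:pivots} and \eqref{eq:margin}, the number of $n$ is
\[
\ll\frac y{q\log y}\exp\Big(-\frac{\mu(\PP)+\mu(\PP')}2+O(u^{3/4})\Big).
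\]
By \eqref{eq:margins}, this is negligible even after summing over the levels and positions that were fixed.
\end{proof}

\begin{cor}\label{cor:rare}
\textbf{\textup{(a)}} Let $q\le(\log x)^A$ and $\gcd(a,q)=1$. The number of $v\le x$ with $v\equiv a\pmod q$ that have a heavy preimage is
\[
\ll\frac x{q\log x}\exp(-B^{1/11}).
\]
So is the number of $n\in\EE$ with $\phi(n)\le x$ and $\phi(n)\equiv a\pmod q$.

\textbf{\textup{(b)}} Let $U\ge1$. The totients having a heavy preimage with $u_0\ge U$ have reciprocal sum $\ll\exp(-U^{1/11})$. The same bound holds for the sum of $1/\phi(n)$ over $n\in\EE$ with $u_0(n)\ge U$.
\end{cor}

\begin{proof}
Sum the two propositions over powers $y$ of $2$. In (a), values up to $\sqrt x$ are treated trivially, and $q\le(\log y)^{A+1}$ for $y\ge\sqrt x$. In (b), take $q=1$. The sums are then $\ll\int_{U-1}^\infty\exp(-t^{1/10})\,dt$.
\end{proof}

\section{Counting lists of levels: Lattice points near a simplex}
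Define $g_0:=1$ and $g_j:=\sum_{i=1}^jc_ig_{j-i}$. The numbers $c_j\rho^j$ form a probability distribution with finite mean, so by the renewal theorem \cite[Chapter XIII]{Fel}, $g_j\rho^j$ tends to a positive limit. Since the $c_j$ increase, we obtain
\begin{equation}\label{eq:g}
g_j\asymp\rho^{-j}\quad(j\ge0),\qquad g_{j+1}\ge(1+c_1)g_j\quad(j\ge1).
\end{equation}
For $X>0$ and $(\xi_1,\dots,\xi_L)\in\mathbb R^L$, put $\xi_0:=X$ and
\[
\tau_i:=\xi_i-\sum_{j=1}^{L-i}c_j\xi_{i+j},\qquad\text{so that}\qquad\xi_i=\sum_{j=0}^{L-i}g_j\tau_{i+j}\qquad(0\le i\le L).
\]
Let $\Delta_L(X)$ be the set on which all $\tau_i\ge0$. In the coordinates $\tau_1,\dots,\tau_L$, which preserve volume, it is the simplex $\tau_j\ge0$, $\sum_{j\ge1}g_j\tau_j\le X$. Its volume is therefore
\[
z_L(X):=\frac{X^L}{L!\,g_1\cdots g_L}.\qquad\text{We put}\qquad Z(X):=\sum_{L\ge0}z_L(X).
\]
For $X\ge2$, let $L(X)$ be the largest $L$ with $Lg_L\le X$. As $z_L(X)/z_{L-1}(X)=X/(Lg_L)$, \eqref{eq:g} gives $Z(X)\asymp z_{L(X)}(X)$ and $\rho^{L(X)}\asymp(\log X)/X$. Hence, for $0<\theta\le1$ and $\theta X\ge2$,
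\[
\theta^{L(X)}\ll Z(\theta X)/Z(X)\ll\theta^{L(\theta X)}.
\]
In particular, for large $X$ and fixed $\theta\in(0,1]$,
\begin{equation}\label{eq:Z}
Z(X+O(1))\asymp Z(X),\qquad Z(\theta X)\asymp_\theta Z(X)\Big(\frac{\log X}X\Big)^{\log\theta/\log\rho}.
\end{equation}

In the rest of the section, $U$ exceeds a large absolute constant. A list of integers $k_0\ge k_1\ge\dots\ge k_L\ge U$ is \textsf{admissible} if
\[
\sum_{1\le j\le\min\{L-i,\,k_i^{1/10}\}}c_jk_{i+j}\le k_i+k_i^{4/5}\qquad(0\le i<L).
\]

\begin{lem}\label{lem:upper}
Consider admissible lists $(k_0,\dots,k_L)$ with $k_0\le X$.
\begin{enumerate}
\item[\textbf{(a)}] We have $k_{L-m}\ge1.1^{m-1}U$ for $0\le m\le L$. In particular $L\ll\log X$.
\item[\textbf{(b)}] The number of possible $(k_1,\dots,k_L)$ is $\ll z_L(X)$.
\item[\textbf{(c)}] Let $0\le i<L$. That number is $\ll_iX^{-1/6}z_L(X)$ if we also require $k_0\ge X-4$ and
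\[
\min\Big\{k_i-k_{i+1},\ k_i-\sum_{j=1}^{L-i}c_jk_{i+j}\Big\}\le2X^{4/5}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $i\le L-2$ we have $1.29k_{i+2}\le k_i+k_i^{4/5}$, so $k_i\ge1.21k_{i+2}$. This gives (a). It also shows that $L-i\le k_i^{1/10}$, so the sums defining admissibility run over all $j\le L-i$.

Put $\epsilon_m:=2(1.1^{m-1}U)^{-1/5}$. By (a), the unit cube $\prod_{j=1}^L[k_j,k_j+1)$ lies in the convex set
\[
K:=\Big\{\xi\in[0,\infty)^L:\ \sum_{j=1}^{L-i}c_j\xi_{i+j}\le(1+\epsilon_{L-i})\xi_i\ \text{ for }0\le i<L\Big\},
\]
which contains $\Delta_L(X)$. As in \cite[\S3]{Ford}, dividing each $\xi_j$ by $\prod_{i<j}(1+\epsilon_{L-i})$ maps $K$ into $\Delta_L(X)$. So $K$ has volume at most $z_L(X)\prod_{m\ge1}(1+\epsilon_m)^m\ll z_L(X)$, proving (b).

In (c), the cubes lie in the part of $K$ where one of the affine functions $\xi_i-\xi_{i+1}$ and $\tau_i$ is $O(X^{4/5})$. Both functions equal $X/g_i$ at the vertex of $\Delta_L(X)$ where only $\tau_i$ is nonzero. Both are at most $0$ at the vertex where only $\tau_{i+1}$ is nonzero. A convex body in $\mathbb R^L$ contains the two cones joining a hyperplane section to extreme points on either side, so its volume is at least $1/L$ times the area of the section times its width in the normal direction. Our two slabs thus occupy a proportion $\ll Lg_iX^{-1/5}$ of $K$, which proves (c).
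\end{proof}

\begin{lem}\label{lem:lower}
There is an absolute constant $C_1\ge2$ with the following property. If $L\ge C_1$ and $X\ge C_1ULg_L$, then there are $\gg z_L(X)$ admissible lists $(k_0,\dots,k_L)$ with $k_0=\lfloor X\rfloor$, such that $k_i\ge1.05k_{i+1}$ for $i<L$, and such that any integer with this list of levels has light tails $n_0,\dots,n_L$.
\end{lem}

\begin{proof}
Let $\eta_0,\eta_1,\dots$ be independent exponential random variables of mean $1$, and $\sigma_m:=\eta_0+\dots+\eta_m$. Then $\tau_i:=X\eta_{L-i}/(g_i\sigma_L)$ defines a uniformly random point of $\Delta_L(X)$.

Let $M$ be a large absolute integer. By the strong law of large numbers and the Borel--Cantelli lemma, with probability at least $1/2$ we have
\[
m^{-2}\le\eta_m\le\sqrt m,\qquad m/2-2M\le\eta_{M+1}+\dots+\eta_m\le2m\qquad\text{for all }m>M.
\]
Intersect this event with the independent event that $\eta_0,\dots,\eta_M\in[1,1.3]$. The intersection has probability $\gg1$, and on it $(m+1)/4\le\sigma_m\le4(m+1)$ for every $m\ge0$. Writing $H:=X/(Lg_L)$ and $m=L-i$, we get from \eqref{eq:g} that
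\begin{equation}\label{eq:sizes}
\tau_i\asymp H\rho^{-m}\eta_m,\qquad\xi_i\asymp H\rho^{-m}(m+1),
\end{equation}
with constants independent of $M$.

If $M$ is large enough, \eqref{eq:sizes} gives $\tau_i\le\xi_i/4$ whenever $m\ge M$. Take $C_1>M$. If $m<M$, then $i\ge2$, and $\tau_i/\tau_{i-1}\le1.3/(1+c_1)<1$ by \eqref{eq:g}. So $\tau_{i+1}\le\tau_i+\xi_{i+1}/4$ for all $0\le i<L$. Since $c_{j+1}\ge c_j$,
\[
\xi_i\ge\tau_i+c_1\xi_{i+1}+(\xi_{i+1}-\tau_{i+1})\ge1.1\,\xi_{i+1}.
\]
As $H\ge C_1U$, \eqref{eq:sizes} also gives $\xi_L\ge U+1$ and $\tau_i\ge\xi_i^{4/5}+1$ for all $i$, if $C_1$ is large enough.

The integers $k_i:=\lfloor\xi_i\rfloor$ therefore satisfy $k_i\ge1.05k_{i+1}$, $L-i\le k_i^{1/10}$ and $\sum_jc_jk_{i+j}\le k_i-k_i^{4/5}$. These give all the required properties. The number of distinct lists obtained is at least the volume of the set of points used, which is $\gg z_L(X)$.
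\end{proof}

\section{The totients coprime to $q$: Their number and their preimages}\label{sec:count}
In this section $q\le(\log x)^A$ is odd, $\gcd(a,q)=1$, and
\[
\alpha:=\alpha(q),\qquad U_q:=C_0\log_2(16q),\qquad\mathcal Z:=\frac{x\,Z(\alpha B)}{\log x},
\]
where $C_0$ is a large absolute constant. By Mertens' theorem $\alpha\ge1/U_q$, and $U_q\ll\log B$. For $z\ge\max\{2,q^3\}$, inclusion--exclusion and the Bombieri--Vinogradov theorem give
\begin{equation}\label{eq:BV}
\#\{p\le z:\gcd(p-1,q)=1\}=\alpha\,\mathrm{li}(z)+O(z/\log^2z).
\end{equation}
By partial summation, for integers $t\ge U_q$,
\begin{equation}\label{eq:level}
\sum_{\substack{\lambda(p)=t\\ \gcd(p-1,q)=1}}\frac1{p-1}=\alpha\big(1+O(e^{-t/2})\big).
\end{equation}

\begin{prop}\label{prop:count}
For large $x$, we have $V^*(x;q)=\mathcal Z\exp\big(O((\log U_q)^2)\big)$.
\end{prop}

\subsection{Proof of the lower bound.}\label{sub:lower}
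Put $U:=U_q$ and $X:=B-3$. Let $L$ be the largest integer with $C_1ULg_L\le\alpha X$, so that $L\asymp\log B$. The ratio $z_i(\alpha X)/z_{i-1}(\alpha X)$ is at least $2$ for $i\le L$, and at most $C_1U(1+c_1)^{L+1-i}$ for $i>L$. Hence
\begin{equation}\label{eq:Lchoice}
\sum_{i\le L}z_i(\alpha X)\le2z_L(\alpha X),\qquad Z(\alpha X)\le z_L(\alpha X)\exp\big(O((\log U)^2)\big).
\end{equation}
Let $\mathcal N$ be the set of $n=p_0p_1\cdots p_L$ with $\phi(n)\le x$, $\gcd(\phi(n),q)=1$ and $p_0>\sqrt x$, for which the levels of $p_1,\dots,p_L$ come from one of the lists in Lemma \ref{lem:lower}. Since $\lambda(p_0)\ge X$, the tails $n_0,\dots,n_L$ are light. Also $n_1\le\exp(Le^{1+X/1.05})\le x^{1/10}$. By \eqref{eq:BV} and \eqref{eq:level},
\[
\#\mathcal N\gg\frac{\alpha x}{\log x}\,\alpha^Lz_L(X)=\frac{\alpha x}{\log x}\,z_L(\alpha X).
\]
For $1\le i\le L$, we count the $n\in\mathcal N$ with $n_i\in\EE$ as follows. Sum over $p_0$ by Chebyshev's bound, over $p_1,\dots,p_{i-1}$ by \eqref{eq:level} and Lemma \ref{lem:upper}(b), and over $n_i$ by Corollary \ref{cor:rare}(b). The result is
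\[
\ll\frac x{\log x}\,z_{i-1}(\alpha X)\exp(-U^{1/11}).
\]
The case $i=0$ is covered by Corollary \ref{cor:rare}(a) with modulus $1$. By \eqref{eq:Lchoice} and $\alpha\ge1/U$, at most half of $\mathcal N$ has a tail in $\EE$, provided $C_0$ is large.

By repeated use of Proposition \ref{prop:light}(a), $\phi$ is injective on the rest of $\mathcal N$. The lower bound now follows from \eqref{eq:Lchoice} and \eqref{eq:Z}.

\subsection{Proof of the upper bound.}\label{sub:upper}
Let $U_q\le U\le(\log B)^2$ and $X:=B+1$. Consider the totients $v\le x$ with $v\equiv a\pmod q$. Discard those with $v\le\sqrt x$, or $\Omega(v)>B^2$, or a heavy preimage. By \eqref{eq:trivial} and Corollary \ref{cor:rare}(a), they number $\ll x\exp(-B^{1/11})/(q\log x)$.

Let $n$ be any preimage of a remaining $v$. Then $\Omega(n)\le\Omega(v)+1\le B^2+1$, so $u_0=B+O(\log B)$. As $n$ is not heavy, $u_2\le u_0/1.21$, and so $n_2\le x^{1/10}$. Since $n>\sqrt x$, it follows that
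\begin{equation}\label{eq:p0}
p_0>x^{1/5},\qquad X-4\le u_0\le X.
\end{equation}
Let $L$ be the largest index such that, for every $i\le L$, we have $u_i\ge U$ and $n_i$ is not heavy. Then $(u_0,\dots,u_L)$ is admissible, $p_0>\dots>p_L>p_{L+1}$, and
\[
v=(p_0-1)\cdots(p_L-1)\,w,\qquad w:=\phi(n_{L+1}).
\]
Given $p_1,\dots,p_L$ and $w$, we count $p_0$ by \eqref{eq:p0} and the Brun--Titchmarsh inequality. We then sum over $p_1,\dots,p_L$ with prescribed levels, using \eqref{eq:level} and Lemma \ref{lem:upper}(a). Thus each choice of $(u_1,\dots,u_L)$ and $w$ accounts for
\begin{equation}\label{eq:each}
\ll\frac x{\phi(q)\log x}\cdot\frac{\alpha^L}w
\end{equation}
values of $v$. By Lemma \ref{lem:upper}(b) and \eqref{eq:Z}, the sum of $\alpha^L$ over all lists of all lengths is $\ll Z(\alpha B)$. For the sum over $w$ there are two cases.

\textit{Case 1:} $u_{L+1}\ge U$. Then $n_{L+1}$ is heavy, so $\sum1/w\ll\exp(-U^{1/11})$ by Corollary \ref{cor:rare}(b).

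\textit{Case 2:} $u_{L+1}<U$. Then $w$ is a totient with $P(w)\le\exp(e^{U+1})$. By Rankin's trick, such $w$ exceeding $\exp(e^{2U})$ have reciprocal sum $O(1)$. By \eqref{eq:W}, the others have reciprocal sum at most $\exp(O((\log U)^2))$.

Taking $U=U_q$ and summing over $a$ completes the proof of Proposition \ref{prop:count}. \qed

The same decomposition describes the preimages of almost all of these totients.

\begin{prop}\label{prop:structure}
Fix $J\ge2$. There is $\delta=\delta(J)>0$ such that the following holds for all but $o(V^*(x;q)/\phi(q))$ totients $v\le x$ with $v\equiv a\pmod q$, uniformly in $q$ and $a$. Every preimage $n$ of $v$ has $p_0>x^{1/5}$, $u_J\ge\delta B$, and light tails $n_1,\dots,n_J$; moreover, for every prime $p>x^{1/5}$, we have $\lambda(p)>u_1$ and $pn_1$ is light.
\end{prop}

\begin{proof}
Take $U=(\log B)^2$ in \S\ref{sub:upper}. By Proposition \ref{prop:count},
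\[
V^*(x;q)\ge\mathcal Z\exp\big(-O((\log_2B)^2)\big).
\]
So we may discard the $v$ removed at the start of \S\ref{sub:upper}, and the $v$ having a preimage in Case 1. In Case 2 we have $\sum1/w\le B^{o(1)}$. By \eqref{eq:each}, we may therefore discard any family of lists over which the sum of $\alpha^L$ is $\ll_JB^{-1/6}Z(\alpha B)$. We discard three such families, noting that $\alpha B\ge\sqrt B$.

The lists with $L\le J$ contribute $\ll_JB^J$. This is acceptable because $Z$ grows faster than any power.

For the lists with $L>J$ and $u_J<\delta B$, apply Lemma \ref{lem:upper}(b) to $(u_J,\dots,u_L)$. They contribute $\ll_JB^JZ(\delta\alpha B)$, which is acceptable by \eqref{eq:Z} if $\delta$ is small in terms of $J$.

The lists with $L>J$ that satisfy the inequality of Lemma \ref{lem:upper}(c) for some $i\le J$ are acceptable by that lemma and \eqref{eq:p0}.

For a preimage of a surviving $v$ and $0\le i\le J$, both $u_i-u_{i+1}$ and $u_i-\sum_{j\le L-i}c_ju_{i+j}$ exceed $2X^{4/5}$. Since $u_i\ge\delta B$, we also have $\Omega(n_i)\le u_i^3$, $L-i\le u_i^{1/10}$ and $u_{L+1}<U\le u_i^{1/10}$. So $n_i$ is light, with $k=L-i$. For $i=0$, lightness survives if $u_0$ is raised, or lowered by at most $4$. This gives the last assertion.
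\end{proof}

\section{Equidistribution to varying moduli: Proof of Theorem \ref{thm:equi}}
We keep the assumptions of section \ref{sec:count}, so $q$ may still be a multiple of $3$. Fix $J\ge2$, and let $\delta$ be as in Proposition \ref{prop:structure}. For each totient $w$, choose a preimage $m(w)$ whose largest prime factor is as small as possible. Let $\mathcal M$ be the set of integers
\[
m=p_1\cdots p_J\,m(w),\qquad\lambda(p_1)>\dots>\lambda(p_J)>u_0(m(w)),\qquad\lambda(p_J)\ge\delta B,
\]
such that for every prime $p>x^{1/5}$, we have $\lambda(p)>\lambda(p_1)$ and the tails $(pm)_0,\dots,(pm)_J$ are light.

Each $m\in\mathcal M$ determines $p_1,\dots,p_J$ and $w$. Crucially, membership in $\mathcal M$ depends only on $w$ and the levels of $p_1,\dots,p_J$. Taking $p$ to be the least prime above $x^{1/5}$ shows that $\log m\le B^3\exp(B-B^{4/5}+1)$, so $m\le x^{1/10}$.

For $x'\le x$, let $T(x';q,a)$ count the pairs $(p_0,m)$ with $p_0>x^{1/5}$, $m\in\mathcal M$, $\phi(p_0m)\le x'$ and $\phi(p_0m)\equiv a\pmod q$.

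\begin{prop}\label{prop:bijection}
Uniformly for $x'\le x$, odd $q\le(\log x)^A$ and $a$ coprime to $q$,
\[
V(x';q,a)=T(x';q,a)+o\big(V^*(x;q)/\phi(q)\big).
\]
\end{prop}

\begin{proof}
Let $v$ be a totient that is not exceptional in Proposition \ref{prop:structure}. Take a preimage $n$, and replace its tail $n_{J+1}$ by $m(w)$, where $w=\phi(n_{J+1})$. Since $P(m(w))\le p_{J+1}<p_J$, the result is again a preimage of $v$, with the same $J+1$ largest primes. Proposition \ref{prop:structure}, applied to the new preimage, shows that it is $p_0m$ with $m\in\mathcal M$. So $v$ arises from a pair.

Conversely, by Corollary \ref{cor:rare} and the Brun--Titchmarsh inequality, the number of pairs counted by $T(x;q,a)$ with $(p_0m)_i\in\EE$ for some $i\le J$ is
\[
\ll_J\frac x{\phi(q)\log x}\,B^J\exp\big(-(\delta B)^{1/11}\big).
\]
This is $o(V^*(x;q)/\phi(q))$ by Proposition \ref{prop:count}. If two of the other pairs give the same totient, then Proposition \ref{prop:light}(a) shows successively that they have the same $p_0,\dots,p_J$. They then have the same $w$, and so they coincide.
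\end{proof}

It remains to distribute the pairs among the residue classes. For a character $\chi$ mod $q$, with $\chi_0$ principal, put
\[
\Sigma(\chi):=\sum_{\substack{p_0>x^{1/5},\ m\in\mathcal M\\ \phi(p_0m)\le x}}\chi(\phi(p_0m)),\qquad\beta_\chi:=\frac1{\alpha\phi(q)}\sum_{\substack{b\bmod q\\ \gcd(b,q)=1}}\chi(b-1).
\]
For $z\ge\exp((\log x)^\delta)$, the Siegel--Walfisz theorem gives
\[
\sum_{p\le z}\big(\chi(p-1)-\beta_\chi\chi_0(p-1)\big)\ll_Jz/(\log x)^{A+5}.
\]
In $\Sigma(\chi)$, fix $w$, the levels of $p_1,\dots,p_J$, and all but one of $p_0,\dots,p_J$. The remaining prime $p_i$ then runs over all primes of an interval lying between $\exp((\log x)^\delta)$ and $2x/(w\prod_{j\ne i}(p_j-1))$. So replacing $\chi(p_i-1)$ by $\beta_\chi\chi_0(p_i-1)$ costs $O_J(x/(\log x)^{A+3})$ in total. Doing this for $i=0,\dots,J$ in turn, we obtain
\begin{equation}\label{eq:damp}
|\Sigma(\chi)|\le|\beta_\chi|^{J+1}\Sigma(\chi_0)+O_J\big(x/(\log x)^{A+3}\big).
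\end{equation}

The number $\beta_\chi$ factors over the prime powers $\ell^e\parallel q$. A principal component of $\chi$ contributes $1$. A nonprincipal component $\psi$ contributes
\[
-\frac1{\ell^{e-1}(\ell-2)}\sum_{\substack{b\bmod\ell^e\\ b\equiv-1\ (\mathrm{mod}\ \ell)}}\psi(b).
\]
This has modulus $1/(\ell-2)$ if $\psi$ is one of the $\ell-2$ characters of conductor $\ell$, and vanishes otherwise. Let $q_0:=\gcd(q,3)$. The sum of $|\beta_\chi|^{J+1}$ over the $\chi$ whose conductor does not divide $q_0$ is thus at most
\[
2\Big(\prod_{\ell\ge5}\big(1+(\ell-2)^{-J}\big)-1\Big)\ll3^{-J},
\]
with an absolute constant.

By orthogonality, $T(x;q,a)=\phi(q)^{-1}\sum_\chi\overline\chi(a)\Sigma(\chi)$. The characters of conductor dividing $q_0$ contribute $\phi(q_0)\phi(q)^{-1}\sum_bT(x;q,b)$, where $b$ runs over the coprime classes mod $q$ with $b\equiv a\pmod{q_0}$. We bound the other characters by \eqref{eq:damp}. Here $\Sigma(\chi_0)\sim V^*(x;q)$ by Proposition \ref{prop:bijection}, and $V^*(x;q)\gg x/\log^2x$ by Proposition \ref{prop:count}. So those characters contribute $(O(3^{-J})+o(1))V^*(x;q)/\phi(q)$.

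Now apply Proposition \ref{prop:bijection} to $a$ and to each $b$. Since $J$ may be taken arbitrarily large, we conclude that
\begin{equation}\label{eq:main}
V(x;q,a)=\frac{\phi(q_0)}{\phi(q)}\sum_bV(x;q,b)+o\Big(\frac{V^*(x;q)}{\phi(q)}\Big),
\end{equation}
uniformly for odd $q\le(\log x)^A$ and $a$ coprime to $q$. When $q_0=1$, the sum is $V^*(x;q)$. This proves Theorem \ref{thm:equi}. \qed

\section{The bias modulo 3: Proof of Theorem \ref{thm:bias}}
Here $q$ is fixed, and we write $V^*(x):=V^*(x;q)=V^{(1)}(x)+V^{(2)}(x)$. Fix $c\ge1$. As every $m\in\mathcal M$ is at most $x^{1/10}$, the prime number theorem for progressions, applied to $p_0$, gives $T(x/c;q,a)=(1/c+o(1))T(x;q,a)$. By Proposition \ref{prop:bijection},
\begin{equation}\label{eq:regular}
V^{(1)}(x/c)=V^{(1)}(x)/c+o(V^*(x)).
\end{equation}
Twice a totient is a totient, since $2\phi(n)$ equals $\phi(2n)$ or $\phi(4n)$. Hence $V^{(2)}(x)\ge V^{(1)}(x/2)=V^{(1)}(x)/2+o(V^*(x))$.

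In the other direction, let $v=\phi(n)$ be coprime to $q$ and congruent to $2$ mod $3$. Some $p^e\parallel n$ has $\phi(p^e)\equiv2\pmod3$. If $p=2$, then $e\ge2$ and $v/2=\phi(n/2)$. If $p=3$, then $e=1$ and $v/2=\phi(n/3)$. Otherwise $p\equiv5\pmod6$, $e$ is even, and $v/\phi(p^e)=\phi(n/p^e)$. In each case the quotient is a totient coprime to $q$ and congruent to $1$ mod $3$. Therefore
\[
V^{(2)}(x)\le V^{(1)}(x/2)+\sum_{p\equiv5\ (\mathrm{mod}\ 6)}\ \sum_{e\ge2\text{ even}}V^{(1)}\big(x/\phi(p^e)\big).
\]
The terms with $\phi(p^e)>\sqrt x$ contribute $O(x^{3/4})$. Every other term is $\ll_qV^*(x)/\phi(p^e)$ by Proposition \ref{prop:count}. By dominated convergence, we may thus apply \eqref{eq:regular} term by term. Now
\[
\sum_{p\equiv5\ (\mathrm{mod}\ 6)}\ \sum_{e\ge2\text{ even}}\frac1{\phi(p^e)}=\sum_{p\equiv5\ (\mathrm{mod}\ 6)}\frac p{(p-1)^2(p+1)}<\sum_{j\ge0}\frac1{(6j+4)^2},
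\]
and the last sum is less than $\frac1{16}+\frac1{100}+\frac1{60}<0.09$. So $V^{(2)}(x)\le0.59V^{(1)}(x)+o(V^*(x))$.

The two inequalities show that $V^{(1)}(x)\asymp V^{(2)}(x)\asymp V^*(x)$, and they give the stated bounds on the ratio. The asymptotic formula for $V(x;q,a)$ now follows from \eqref{eq:main}. \qed

\section{General residue classes: Proof of Theorem \ref{thm:order}}
In this section implied constants may depend on $q$.

\subsection*{Proof of Theorem \ref{thm:order}(a)}
Put $\alpha:=\alpha(d)$. Proposition \ref{prop:count} with modulus $1$ gives $V(x)\asymp xZ(B)/\log x$. By \eqref{eq:Z}, it therefore suffices to show that
\begin{equation}\label{eq:goal}
V(x;q,a)\asymp\frac x{\log x}Z(\alpha B)(\log B)^\nu .
\end{equation}
Every $v\equiv a\pmod q$ has $\ord_\ell(v)=\ord_\ell(a)$ for each $\ell\mid d$.

For the upper bound, follow \S\ref{sub:upper} with $U=U_d$, imposing no congruence on $p_0$ or on the discarded $v$. At most $\nu$ of $p_1,\dots,p_L$ have $\gcd(p_i-1,d)>1$. So the factor $\alpha^L$ in \eqref{eq:each} becomes $O((L+1)^\nu\alpha^L)$. Since $L\ll\log B$, the upper bound in \eqref{eq:goal} follows.

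For the lower bound, consider a class $a'$ mod $q$ with $\ord_\ell(a')=\ord_\ell(a)$ for all $\ell\mid d$. The congruence $a'b\equiv a\pmod q$ has a solution $b$ divisible by each $\ell^e\parallel q$ with $\ell\nmid d$. As $d$ is odd, the class $b$ mod $q$ contains a multiple of $4$. By the theorem of Dence and Pomerance, it contains a totient $\phi(R_{a'})$. Fix one such $R_{a'}$ for each $a'$.

Now follow \S\ref{sub:lower} with $d$ in place of $q$, and with $U$ a constant that is large in terms of $q$ and the $R_{a'}$. List the primes $\ell\mid d$, each repeated $\ord_\ell(a)$ times, as $\ell_1,\dots,\ell_\nu$. In the definition of $\mathcal N$, require that for some $1\le i_1<\dots<i_\nu\le L$ we have $\gcd(p_{i_j}-1,d^2)=\ell_j$ for each $j$, while every other $p_i-1$ is coprime to $d$. Each new condition holds on a nonempty union of coprime classes mod $d^2$, so
\[
\#\mathcal N\gg\frac x{\log x}L^\nu z_L(\alpha X).
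\]
The bound for the number of $n\in\mathcal N$ with a tail in $\EE$ is also multiplied by $O(L^\nu)$. Neither implied constant depends on $U$, so $\phi$ is injective on at least half of $\mathcal N$ once $U$ is large.

A proportion at least $1/q$ of these values lie in a single class $a'$ as above. The prime factors of each $n\in\mathcal N$ have level at least $U$, so they do not divide $R_{a'}$. The corresponding numbers $\phi(R_{a'}n)$ are thus distinct totients in the class $a$, all of size $O(x)$. Rescaling $x$ by a constant and using \eqref{eq:Lchoice} and \eqref{eq:Z} proves \eqref{eq:goal}. \qed

\subsection*{Proof of Theorem \ref{thm:order}(b)}
Let $\phi(n)\le x$ lie in the class. Then $\ord_2(\phi(n))=s$, so $n$ has at most $s$ distinct odd prime factors, and $n\ll x$. Write $n=Kn'$, where $n'$ is the product of the primes $p>3$ with $p\parallel n$. If $\Omega(n')=s$, then $K\le2$, and $\phi(n)=\prod_{p\mid n'}(p-1)$ is $0$ or $1$ mod $3$. Hence $\Omega(n')\le s^*$ in all cases.

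Each $K$ is a squarefull number times a divisor of $6$. So $\sum1/K$ converges, and the $K>\sqrt x$ account for $O(x^{3/4})$ integers $n$. The upper bound follows from Landau's estimate for the number of integers with at most $s^*$ prime factors.

For the lower bound, let $F(b):=b-1$ if $s^*=s$, and $F(b):=b(b-1)$ otherwise. We claim that there are units $b_0,\dots,b_{s-1}$ mod $q$ with
\[
(b_0-1)\cdots(b_{s-2}-1)\,F(b_{s-1})\equiv a\pmod q .
\]
Modulo the power of $2$ in $q$, take $b_1=\dots=b_{s-1}=3$ and solve for an odd $b_0$. Modulo an odd $\ell^e\parallel q$, take $b_1=\dots=b_{s-2}=2$, $b_{s-1}\in\{2,3\}$ and $b_0=1+a/F(b_{s-1})$. If $\ell\ge5$, then $F(2)$ and $F(3)$ are distinct units mod $\ell$, so one of the two choices makes $b_0$ a unit. If $\ell=3$, the choice $b_{s-1}=2$ does so. This proves the claim.

Let $R:=1$ if $s^*=s$. Otherwise let $R$ be the square of a fixed prime congruent to $b_{s-1}$ mod $q$. Consider the integers $n=p_0\cdots p_{s^*-1}$ with $\phi(n)\le x/\phi(R)$, $p_i\equiv b_i\pmod q$ for all $i$, $p_0>\sqrt x$, and
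\[
\tfrac12\,10^{-i}B\le\lambda(p_i)\le10^{-i}B\qquad(1\le i<s^*).
\]
There are $\gg xB^{s^*-1}/\log x$ of them, and their tails $n_0,\dots,n_{s^*-1}$ are light. By Corollary \ref{cor:rare}, only $o(x/\log x)$ have a tail in $\EE$. By Proposition \ref{prop:light}(a), the rest give distinct totients $\phi(Rn)\le x$ in the class $a$. \qed

\section{Concluding Remarks}
Theorem \ref{thm:bias} does not assert that $V^{(2)}(x)/V^{(1)}(x)$ converges. This ratio is governed by the smallest prime factors of the preimages, which our argument leaves inside the factor $w$, and we do not know whether a limit exists.

It would also be interesting to find the true range of uniformity in Theorem \ref{thm:equi}. Since $|\beta_\chi|$ is small for characters of large conductor, an exceptional zero should be less of an obstacle for totients than it is for primes.

\begin{thebibliography}{99}
\bibitem{CL} A. Contiero and D. Lima, \emph{2-adic stratification of totients}, arXiv:2005.05475.
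\bibitem{DP} T. Dence and C. Pomerance, \emph{Euler's function in residue classes}, Ramanujan J. \textbf{2} (1998), 7--20.
\bibitem{Erd} P. Erd\H os, \emph{On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\phi$-function}, Quart. J. Math. Oxford Ser. \textbf{6} (1935), 205--213.
\bibitem{Fel} W. Feller, \emph{An introduction to probability theory and its applications}, Vol. I, 3rd ed., Wiley, 1968.
\bibitem{Ford} K. Ford, \emph{The distribution of totients}, Ramanujan J. \textbf{2} (1998), 67--151. Section numbers refer to the revised version, arXiv:1104.3264.
\bibitem{FKP} K. Ford, S. Konyagin and C. Pomerance, \emph{Residue classes free of values of Euler's function}, Number theory in progress, Vol. 2, de Gruyter, 1999; arXiv:2005.01078.
\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.
\bibitem{LPS} N. Lebowitz-Lockard, P. Pollack and A. Singha Roy, \emph{Distribution mod $p$ of Euler's totient and the sum of proper divisors}, arXiv:2105.12850.
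\bibitem{MP} H. Maier and C. Pomerance, \emph{On the number of distinct values of Euler's $\phi$-function}, Acta Arith. \textbf{49} (1988), 263--275.
\bibitem{Nar} W. Narkiewicz, \emph{On distribution of values of multiplicative functions in residue classes}, Acta Arith. \textbf{12} (1966/67), 269--279.
\bibitem{OAI} OpenAI, \emph{An asymptotic formula for the number of totients}, preprint (2026), github.com/openai/math.
\bibitem{PS} P. Pollack and A. Singha Roy, \emph{Distribution in coprime residue classes of polynomially-defined multiplicative functions}, Math. Z. \textbf{303} (2023).
\bibitem{SR} A. Singha Roy, \emph{Joint distribution in residue classes of families of polynomially-defined multiplicative functions}, arXiv preprint (2024).
\end{thebibliography}
\end{document}
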